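\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
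\newcommand{\Rb}{\overline{R}}
\newcommand{\us}{u_{\mathrm{s}}}
\newcommand{\uu}{u_{\mathrm{u}}}

\title{Jordan decomposition of the units of an integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group $G$ has the multiplicative Jordan decomposition property (MJD) if the semisimple and unipotent parts of every unit of $\ZZ G$ lie in $\ZZ G$. The problem of determining these groups goes back to Hales, Luthar and Passi and had been reduced to three infinite families. We decide all three and so complete the classification. In particular, for an odd prime $p$, the group $Q_8\times C_p$ has MJD exactly when $p=5$ or the order of $2$ modulo $p$ is not divisible by $4$. The proofs follow the generic units of $\ZZ G$ into abelian quotients of unit groups. We also settle the last open case of a conjecture of Jespers and Sun on nilpotent elements of $\ZZ G$.
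\end{abstract}

\maketitle

\section{Introduction}

By the classical Jordan--Chevalley theorem, a unit $u$ of a finite-dimensional $\QQ$-algebra can be written in exactly one way as $u=\us\uu=\uu\us$ with $\us$ semisimple and $\uu$ unipotent. If $u$ is a unit of an order, the two factors need not belong to that order. We consider the order $\ZZ G$ in $\QQ G$, where $G$ is a finite group, and the following two questions.
\begin{enumerate}
\item[(MJD)] For which $G$ do $\us$ and $\uu$ lie in $\ZZ G$ for every unit $u$ of $\ZZ G$?
\item[(ND)] For which $G$ does $ne$ lie in $\ZZ G$ for every nilpotent $n\in\ZZ G$ and every central idempotent $e\in\QQ G$?
\end{enumerate}
Such groups are said to have \emph{multiplicative Jordan decomposition} (MJD) and \emph{nilpotent decomposition} (ND), respectively. Both properties hold trivially if $\QQ G$ has no non-zero nilpotent element. This happens exactly for abelian groups and for the groups $Q_8\times E\times A$, where $E$ is an elementary abelian $2$-group and $A$ is an abelian group of odd order such that $2$ has odd order modulo $|A|$.

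The first question originates in work of Hales, Luthar and Passi \cite{HLP90}. Its additive analogue was answered soon afterwards \cite{HP91}, but (MJD) has remained open, see \cite{HP17,JS21,JM25}. Groups of order $2^a3^b$ were dealt with in \cite{AHP98,Par02,HPW07,LP09,LP10,LP14}. Apart from the trivial examples above, those with MJD are certain $2$-groups of order at most $32$, the two non-abelian groups of order $27$, and three groups of orders $6$, $12$ and $24$.

For all other orders, Hales, Passi and Wilson \cite{HPW07} reduced the problem to the groups $Q_8\times C_p$ and to some metacyclic groups. For primes $p\neq q$ we write
\[M(p,q^k,m)=\langle a\rangle\rtimes\langle h\rangle,\]
where $a$ has order $p$, $h$ has order $q^k$, and $h$ acts on $\langle a\rangle$ as an automorphism of order $m>1$. Thus $M(p,2,2)$ is the dihedral group $D_{2p}$ and $M(p,4,2)$ is the dicyclic group $Q_{4p}$. Let $\ord_p(2)$ be the order of $2$ modulo $p$. After further work of Liu and Passman \cite{LP13}, Hales and Passi \cite{HP17}, Wang and Zhou \cite{WZ17}, and Kuo and Sun \cite{KS19}, three families were left:
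\begin{enumerate}
\item[(M2)] $M(p,2^k,2)$ with $k\geqslant3$ and $p\equiv1\bmod4$;
\item[(M3)] $M(7,3^k,3)$ with $k\geqslant2$;
\item[(H)] $Q_8\times C_p$ with $p>5$ and $4\mid\ord_p(2)$.
\end{enumerate}
We show that no group in these families has MJD. This finishes the classification.

\begin{maintheorem}\label{theo:MJD}
Let $G$ be a finite group whose order is divisible by a prime $p\geqslant5$. Then $G$ has MJD if and only if one of the following holds.
\begin{enumerate}
\item $\QQ G$ has no non-zero nilpotent element.
\item $G$ is isomorphic to $D_{2p}$, to $Q_{4p}$, or to the non-abelian group of order $21$.
\item $G\cong Q_8\times C_p$, where $p=5$ or $\ord_p(2)\equiv2\bmod4$.
\end{enumerate}
\end{maintheorem}

A standard way to disprove MJD is to disprove ND, which it implies \cite{HPW07}. Call a simple component of $\QQ G$ a \emph{matrix component} if it is not a division algebra. If there is at most one matrix component, then ND holds automatically and this approach is not available. That is the situation for (M3), (H) and part of (M2), and there one has to construct units.

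Our approach resembles an idea of B\"achle, Maheshwary and Margolis \cite{BMM21}: the generic units of $\ZZ G$ can be controlled in abelian quotients of the unit group even when that group is unknown. They show that a bicyclic unit has a small power which is a product of commutators, and they compute with the images of Bass units by means of the multiplication rules for these units. We consider the problem of lifting units from $\ZZ[G/N]$ to $\ZZ G$. Under an Eichler condition, products of commutators lift. A $q$-adic sharpening of the commutator identity \cite[Proposition~3.1]{BMM21} then lets us lift a bicyclic unit to a unit whose unipotent part is not integral.

\begin{maintheorem}\label{theo:Metacyclic}
Let $G=M(p,q^k,q)$ with $p\geqslant5$ and $q^{k-1}\geqslant3$. Then $G$ does not have MJD. In particular, no group in \textup{(M2)} or \textup{(M3)} has MJD.
\end{maintheorem}

For $Q_8\times C_p$ all bicyclic units are trivial. Here the answer depends on the image of the units of $\ZZ C_p$ in an elementary abelian $2$-group, and relatives of the Bass units provide a large enough part of this image.

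\begin{maintheorem}\label{theo:Hamiltonian}
Let $p>5$ be a prime such that $4$ divides $\ord_p(2)$. Then $Q_8\times C_p$ does not have MJD.
\end{maintheorem}

Concerning the second question, Jespers and Sun conjectured that ND holds only if there is at most one matrix component \cite[Conjecture~1]{JS21}. Janssens and Margolis found one counterexample and proved that any other must be a group $M(p,q^k,m)$ with $m<q^k$ \cite[Theorem~A]{JM25}. We show that this family contains none, and obtain the complete answer.

\begin{maintheorem}\label{theo:ND}
A finite group $G$ has ND if and only if $\QQ G$ has at most one matrix component or $G\cong\langle a,b\mid a^4=b^8=1,\ a^b=a^{-1}\rangle$.
\end{maintheorem}

Section~\ref{sec:prelim} fixes notation and states the known results we use. Section~\ref{sec:generic} contains the computations with generic units and the lifting argument. Theorems~\ref{theo:Metacyclic} and~\ref{theo:ND} are proved in Section~\ref{sec:metacyclic}, and Theorems~\ref{theo:Hamiltonian} and~\ref{theo:MJD} in Section~\ref{sec:hamiltonian}. Section~\ref{sec:remarks} comments on the hypotheses and answers a further question from \cite{JM25}.

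\section{Preliminaries and known cases}\label{sec:prelim}

We write $\U(\Lambda)$ for the unit group of a ring $\Lambda$, $\V(\ZZ G)$ for the group of units of augmentation $1$, and $\ZZ_q$, $\QQ_q$ for the $q$-adic integers and numbers. Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For $H\leqslant G$ let $\widetilde H$ be the sum of the elements of $H$ and let $\widehat H=\widetilde H/|H|$. If $H=\langle h\rangle$, we write $\widetilde h$ and $\widehat h$. An element of a finite-dimensional $\QQ$-algebra is \emph{semisimple} if its minimal polynomial has no repeated root. Jordan decompositions in a direct product of algebras are computed factor by factor.

Two standard facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] If $\Lambda\subseteq\Lambda_1$ are orders in the same algebra, then $\Lambda\cap\U(\Lambda_1)=\U(\Lambda)$.
\item[(F2)] If $N$ is a normal $q$-subgroup of $G$, then the kernel of $\ZZ_qG\to\ZZ_q[G/N]$ lies in the Jacobson radical. So every preimage of a unit is a unit.
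\end{enumerate}

The next theorem collects the earlier results on which Theorems~\ref{theo:MJD} and~\ref{theo:ND} rely. It is not needed for Theorems~\ref{theo:Metacyclic} and~\ref{theo:Hamiltonian}.

\begin{theorem}\label{theo:known}
Let $G$ be a finite group and let $p\geqslant5$ be a prime.
\begin{enumerate}
\item \cite{HPW07} Suppose that $G$ has MJD, that $p$ divides $|G|$, and that $\QQ G$ has a non-zero nilpotent element. Then either $G\cong Q_8\times C_p$ with $\ord_p(2)$ even, or $G\cong M(p,q^k,q)$ with $q\in\{2,3\}$ and $k\geqslant1$.
\item \cite{HP91,AHP98} The groups $D_{2p}$ and $Q_{4p}$ have MJD.
\item \cite{LP13} If $p>7$, then $M(p,3^k,3)$ does not have MJD.
\item \cite{WZ17,KS19} If $p=5$ or $\ord_p(2)\equiv2\bmod4$, then $Q_8\times C_p$ has MJD.
\item \cite[Theorem~A]{JM25} The assertion of Theorem~\ref{theo:ND} holds if $G$ is not of the form $M(p,q^k,m)$ with $m<q^k$. (In this item $p=3$ is allowed.)
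\end{enumerate}
\end{theorem}

One more positive case is known, see \cite{HP17}. We include the short argument.

\begin{example}\label{ex:21}
The group $G=M(7,3,3)$ has MJD. Indeed, $\QQ G\cong\QQ C_3\times\Mat_3(\QQ(\sqrt{-7}))$. Let $u\in\U(\ZZ G)$ be non-semisimple. Its matrix has a repeated eigenvalue, so all its eigenvalues are units of the ring of integers of $\QQ(\sqrt{-7})$ and hence equal to $\pm1$. Modulo a prime above $7$, the monomial representation of degree $3$ becomes the regular representation of $G/G'\cong C_3$. The image of $u$ in $\ZZ C_3$ lies in $\pm C_3$. Since $X^3\pm1$ is separable modulo $7$, this image is $\pm1$, and all three eigenvalues have this same sign. So $\us=\pm1$.
\end{example}

For an order $\Lambda$ in a semisimple algebra, $\SL_1(\Lambda)$ denotes the group of its units having reduced norm $1$ in each simple component. We use the strong approximation theorem of Eichler and Kneser in the following form, see \cite[Theorem~7.12]{PR94}.

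\begin{theorem}\label{theo:SA}
Let $\Lambda$ be an order in a finite-dimensional semisimple $\QQ$-algebra none of whose simple components is a totally definite quaternion algebra. Then $\SL_1(\Lambda)$ is dense in $\SL_1(\ZZ_q\otimes\Lambda)$ for every prime $q$.
\end{theorem}

\section{Generic units in abelian quotients}\label{sec:generic}

We first write a bicyclic unit as a $q$-adic commutator. We then compute the images of certain units of $\ZZ C_p$ in an elementary abelian $2$-group. Finally we prove the lifting result which links commutators to MJD.

\subsection{Bicyclic units}
For $g,h\in G$, the element $(1-h)g\widetilde h$ has square zero, and
\[b(g,h)=1+(1-h)g\widetilde h\]
is a \emph{bicyclic unit}. If $h$ has order $n$, then by \cite[Proposition~3.1]{BMM21}
\begin{equation}\label{eq:BMM}
b(g,h)^n=\prod_{j=1}^n[b(g,h)^{-1},h^j].
\end{equation}
We remove the exponent $n$ by conjugating with a suitable $q$-adic unit in place of $h$.

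\begin{proposition}\label{prop:bicyclic}
Let $H=M(p,q^k,q)=\langle a\rangle\rtimes\langle h\rangle$ with $p\geqslant5$ and $k\geqslant1$. Then $b(a,h)$ is a commutator in $\U(\ZZ_qH)$.
\end{proposition}

\begin{proof}
Set $x=(1-h)a\widetilde h$ and $f=1-\widehat a$. Then $f$ is a central idempotent of $\ZZ_qH$ and $xf=x$. All orbits of $\langle h\rangle$ on $\langle a\rangle\setminus\{1\}$ have length $q$. Let $\mathcal R$ be a set of orbit representatives and put
\[y=-f\sum_{g\in\mathcal R}g,\qquad T=1+h+\dots+h^{q-1},\qquad E=yT.\]
Then $\sum_{j=0}^{q-1}y^{h^j}=-f(\widetilde a-1)=f$. Since $\widetilde hyh^j=\widetilde hy^{h^j}$, we get $\widetilde hE=\widetilde hf$. Since $h^q$ is central, $Tx=(1-h^q)a\widetilde h=0$. Hence
\begin{equation}\label{eq:E}
xE=x\qquad\text{and}\qquad Ex=0.
\end{equation}
Modulo the ideal generated by $h^q-1$ we have $Th^j\equiv T$. So the same computation gives $TE\equiv Tf$, and therefore $E^2\equiv E$.

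Let $d=f$ if $q$ is odd, and $d=(a+a^{-1})f$ if $q=2$. In both cases $d$ is central, $1+d$ is a unit of $\ZZ_qH$, and $dd'=f$ for some central $d'\in\ZZ_qH$. For odd $q$ this is clear. For $q=2$, identify $\ZZ_2\langle a\rangle f$ with $\ZZ_2\otimes\ZZ[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity, and note that $\zeta+\zeta^{-1}$ and $1+\zeta+\zeta^{-1}$ are units of $\ZZ[\zeta]$ because $p\geqslant5$.

Put $t=1+dE$. Modulo $h^q-1$ it has the inverse $1-d(1+d)^{-1}E$, so $t$ is a unit by (F2). By \eqref{eq:E} we have $tx=x$ and $xt=(1+d)x$, so $x^t=(1+d)x$. As $x^2=0$, we obtain
\[[1+d'x,t]=(1-d'x)\bigl(1+d'(1+d)x\bigr)=1+dd'x=b(a,h).\qedhere\]
\end{proof}

\subsection{Bass units and their relatives}\label{sec:Bass}
Let $p$ be an odd prime, $C=\langle a\rangle$ a group of order $p$, $\zeta$ a primitive $p$-th root of unity and $R=\ZZ[\zeta]$. The map $a\mapsto\zeta$ identifies the augmentation ideal $\Delta$ of $\ZZ C$ with $(\zeta-1)R$. By (F1), it identifies $\V(\ZZ C)$ with
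\[U_1=\{v\in\U(R)\mid v\equiv1\bmod(\zeta-1)R\}.\]
As $\zeta-1$ is coprime to $2$, it also induces a ring isomorphism from $\Delta/2\Delta$ onto $\Rb=R/2R$.

Let $\Gamma=\Gal(\QQ(\zeta)/\QQ)$, with elements $\sigma_k\colon\zeta\mapsto\zeta^k$. The ring $\Rb$ is a product of finite fields, on which $\sigma_2$ acts by squaring. It is a free $\FF_2\Gamma$-module of rank $1$, since it has the basis $\zeta,\dots,\zeta^{p-1}$. Set
\[W=\{\alpha+2R\mid\alpha\in R,\ 1+2\alpha\in U_1\}\subseteq\Rb.\]
The map $1+2\alpha\mapsto\alpha+2R$ turns products into sums, so $W$ is an $\FF_2\Gamma$-submodule of $\Rb$. Note that $1+2\alpha\in U_1$ forces $\alpha\in(\zeta-1)R$.

For $k$ prime to $p$ let $\eta_k(\zeta)=(\zeta^k-1)/(\zeta-1)$. This is a unit congruent to $k$ modulo $\zeta-1$, and the \emph{Bass unit} $u_{k,m}(a)$, where $k^m\equiv1\bmod p$, corresponds to $\eta_k(\zeta)^m$. Even exponents $m$ lose information in an elementary abelian $2$-group. We therefore use the units
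\[v_{k,l}=\frac{\eta_k(\zeta^l)}{\eta_k(\zeta)}=\frac{(\zeta^{kl}-1)(\zeta-1)}{(\zeta^k-1)(\zeta^l-1)}\in U_1\qquad(p\nmid kl),\]
which are due to Hoechsmann \cite{Hoe92}.

\begin{proposition}\label{prop:Bass}
Let $\theta=(1+\zeta)^{-1}\in\Rb$ and let $I$ be the augmentation ideal of $\FF_2\Gamma$. Then $I^2\theta\subseteq W$.
\end{proposition}

\begin{proof}
For $x\in\U(R/4R)$ we have $x^2\equiv\sigma_2(x)\bmod2$. So we may define a Fermat quotient $\lambda(x)\in\Rb$ by
\[x^2\sigma_2(x)^{-1}=1+2\lambda(x)\quad\text{in }R/4R.\]
Then $\lambda$ is a $\Gamma$-equivariant homomorphism to the additive group $\Rb$. If $v\in U_1$, then $v^2\sigma_2(v)^{-1}$ lies in $U_1\cap(1+2R)$, so $\lambda(v)\in W$. From
\[\frac{(\zeta-1)^2}{\zeta^2-1}=1-\frac2{1+\zeta}\]
we get $\lambda(\zeta-1)=\theta$. Hence $(1+\sigma_k)(1+\sigma_l)\theta=\lambda(v_{k,l})\in W$. The products $(1+\sigma_k)(1+\sigma_l)$ span $I^2$.
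\end{proof}

\subsection{Lifting commutators}
Lifting units by strong approximation is a familiar technique in the theory of orders, see for instance \cite{MOV83,Swa83}. We need a version which also controls the Jordan decomposition of the lift.

\begin{proposition}\label{prop:lift}
Let $N$ be a normal $q$-subgroup of a finite group $G$ and put $e=\widehat N$ and $f=1-e$. Assume that no simple component of $\QQ Gf$ is a totally definite quaternion algebra. Let $v\in\U(\ZZ[G/N])$ lie in the commutator subgroup of $\U(\ZZ_q[G/N])$. Then $v$ is the image of a unit $u\in\U(\ZZ G)$ for which $uf$ is semisimple.
\end{proposition}

\begin{proof}
Identify $\ZZ Ge$ with $\ZZ[G/N]$, and set $\Lambda=\ZZ Gf$ and $\Lambda_q=\ZZ_qGf$. Write $v$ as a product of commutators and lift their entries by (F2). This gives a preimage $w\in\U(\ZZ_qG)'$ of $v$. Reduced norms are trivial on commutators, so
\[\Omega=\SL_1(\Lambda_q)\cap\bigl(wf+|N|\Lambda_q\bigr)\]
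contains $wf$. It is an open subset of $\SL_1(\Lambda_q)$.

Over an algebraic closure, the algebraic group of elements of reduced norm $1$ in $\QQ Gf$ is a product of special linear groups. Hence it is smooth and irreducible, and the elements with distinct eigenvalues in each factor form a non-empty Zariski open subset. A non-empty $q$-adically open set of points of such a variety is Zariski dense. So $\Omega$ has a non-empty open subset consisting of semisimple elements. By Theorem~\ref{theo:SA}, this subset contains some $s\in\SL_1(\Lambda)$.

Let $u=(v,s)$, a unit of the order $\ZZ Ge\times\ZZ Gf$. Then $|N|u\in\ZZ G$. Also $u-w=s-wf\in|N|\Lambda_q\subseteq\ZZ_qG$, so $u\in\ZZ_qG$. Since $|N|$ is a power of $q$, it follows that $u\in\ZZ G$. By (F1), $u$ is a unit of $\ZZ G$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $G$ and $N$ be as in Proposition~\ref{prop:lift}. Let $x\in\ZZ[G/N]$ be nilpotent, with $x\notin|N|\ZZ[G/N]$ and $1+x\in\U(\ZZ_q[G/N])'$. Then $G$ does not have MJD.
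\end{corollary}

\begin{proof}
Let $u=(1+x,s)$ be a lift with $s$ semisimple. Then $\uu=(1+x,1)=1+x_0\widehat N$, where $x_0\in\ZZ G$ is any preimage of $x$. The coefficient of $g$ in $x_0\widehat N$ is the coefficient of $gN$ in $x$ divided by $|N|$. So $\uu\notin\ZZ G$.
\end{proof}

\section{Metacyclic groups}\label{sec:metacyclic}

We now treat both questions for the groups $M(p,q^k,m)$, starting with MJD.

\medskip
\noindent\textbf{Theorem~\ref{theo:Metacyclic}.} \emph{Let $G=M(p,q^k,q)$ with $p\geqslant5$ and $q^{k-1}\geqslant3$. Then $G$ does not have MJD.}

\begin{proof}
The element $h^q$ is central of order $q^{k-1}$. Let $N$ be the subgroup of order $q$ in $\langle h^q\rangle$. In each simple component of $\QQ G(1-\widehat N)$ the image of $N$ is non-trivial. So the image of $h^q$ is a central root of unity of order $q^{k-1}\geqslant3$, and the center of the component is not totally real. Thus $G$ and $N$ satisfy the hypothesis of Proposition~\ref{prop:lift}.

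We have $G/N\cong M(p,q^{k-1},q)$, and we denote the generators of this group again by $a$ and $h$. The cosets $a\langle h\rangle$ and $ha\langle h\rangle$ are distinct, so $a$ has coefficient $1$ in the nilpotent element $x=(1-h)a\widetilde h$. By Proposition~\ref{prop:bicyclic}, $1+x$ is a commutator in $\U(\ZZ_q[G/N])$. Now apply Corollary~\ref{cor:lift}.
\end{proof}

For ND we again work at the prime $q$, but we approximate nilpotent elements instead of units.

\begin{proposition}\label{prop:ND}
Let $G=M(p,q^k,m)$ with $m<q^k$. If $\QQ G$ has more than one matrix component, then $G$ does not have ND.
\end{proposition}

\begin{proof}
Let $z=h^m$. Then $Z=\langle z\rangle$ is central, of order $q^l$ say. Let $e_0=\widehat Z,e_1,\dots,e_l$ be the primitive idempotents of $\QQ Z$, numbered so that $ze_i$ has order $q^i$. Let $f=1-\widehat a$, identify $\QQ\langle a\rangle f$ with $\QQ(\zeta_p)$, and let $F$ be the subfield fixed by $h$. The non-commutative simple components of $\QQ G$ are the cyclic algebras $A_i=\QQ Gfe_i$. They have degree $m$ over their centers $K_i=F(\zeta_{q^i})$, and $A_0\cong\Mat_m(F)$. By assumption there is $j\geqslant1$ such that $A_j$ is not a division algebra.

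We first describe $\Lambda=\ZZ_qGf$, which is a direct factor of $\ZZ_qG$. Let $\OO$ be the ring of fixed points of $h$ in $\ZZ_q\langle a\rangle f=\ZZ_q\otimes\ZZ[\zeta_p]$. The group ring $S=\OO Z$ is central in $\Lambda$. The quotient $\Lambda/(z-1)\Lambda$ is the skew group ring of $\Gal(\QQ(\zeta_p)/F)$ over $\ZZ_q\otimes\ZZ[\zeta_p]$. Since $q$ is unramified in $\QQ(\zeta_p)$, this is isomorphic to $\operatorname{End}_{\OO}(\ZZ_q\otimes\ZZ[\zeta_p])\cong\Mat_m(\OO)$. As $\Lambda$ is complete and $z-1$ lies in its radical, the matrix units lift to matrix units $E_{rs}\in\Lambda$. By Nakayama's lemma they span $\Lambda$ over $S$. Both $\Lambda$ and $\Mat_m(S)$ are free of rank $(p-1)q^k$ over $\ZZ_q$, so
\[\Lambda=\Mat_m(S)\qquad\text{and}\qquad\QQ_q\otimes A_i=\Mat_m(\QQ_q\otimes K_i).\]

Choose $0\neq n_j\in A_j$ with $n_j^2=0$. Over every field factor of $\QQ_q\otimes K_j$, the matrix $n_j$ has the same rank $\rho=\frac1m\dim_{K_j}A_jn_j$, and $1\leqslant\rho\leqslant m/2$. Choose $n_0\in A_0\cong\Mat_m(F)$ of square zero and rank $\rho$. With $\Phi_d$ the $d$-th cyclotomic polynomial, put
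\[J=\sum_{r=1}^{\rho}E_{r,\rho+r}\in\Lambda,\qquad c=\prod_{1\leqslant i\leqslant l,\ i\neq j}\Phi_{q^i}(z)\in\ZZ Z.\]
Then $ce_i=0$ for $i\notin\{0,j\}$, while $ce_j\neq0$ and $ce_0=q^{l-1}e_0=\widetilde Z/q$.

Let $i\in\{0,j\}$. The matrix $cJe_i$ has square zero and rank $\rho$ over every field factor of $\QQ_q\otimes K_i$. So it is conjugate to $n_i$ under $\U(\QQ_q\otimes A_i)$. This group is open in $\QQ_q\otimes A_i$, hence $\U(A_i)$ is dense in it. After replacing $n_0$ and $n_j$ by conjugates in $A_0$ and $A_j$, we may therefore assume that
\[n:=n_0+n_j\in cJ+q^l\Lambda.\]
Then $n\in\QQ G\cap\ZZ_qG$ and $n^2=0$. Since $q^le_0=\widetilde Z$, we have $ne_0\in(\widetilde Z/q)J+\Lambda$. The matrix $(\widetilde Z/q)J$ has an entry outside $S=\OO Z$, so $ne_0\notin\Lambda$. As $ne_0=ne_0f$, this means $ne_0\notin\ZZ_qG$.

Finally, choose an integer $d$ prime to $q$ with $dn\in\ZZ G$. Then $dn$ is nilpotent and $dne_0\notin\ZZ G$.
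\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ND}]
If there is at most one matrix component, every nilpotent element lies in it, and ND holds. The theorem now follows from Theorem~\ref{theo:known}(5) and Proposition~\ref{prop:ND}.
\end{proof}

\section{Hamiltonian groups}\label{sec:hamiltonian}

In this section $G=Q_8\times C$, and we keep the notation of Section~\ref{sec:Bass}. We first reduce the failure of MJD to a statement about the module $W$, and then verify that statement using Proposition~\ref{prop:Bass}.

\begin{lemma}\label{lem:conic}
Let $\omega\in\Rb$ satisfy $\omega^2+\omega+1=0$. Then there are $r_1,r_2,r_3\in R$ with $r_1^2+r_2^2+r_3^2=0$ whose images in $\Rb$ are $1,\omega,\omega^2$.
\end{lemma}

\begin{proof}
Consider the conic $X_1^2+X_2^2+X_3^2=0$ over $\QQ(\zeta)$. At a prime $\mathfrak q$ above $2$, Hensel's lemma lifts $\omega$ to a primitive cube root of unity $\omega_{\mathfrak q}$ in the completion, and $(1:\omega_{\mathfrak q}:\omega_{\mathfrak q}^2)$ is a point of the conic. There are also points at all other finite primes, and at the infinite places, which are complex. By the Hasse--Minkowski theorem the conic has a rational point. So it is a projective line and satisfies weak approximation. Hence it has a rational point $(1:\xi:\xi')$ such that $\xi,\xi'$ are integral at the primes above $2$ and reduce to $\omega,\omega^2$. Multiply by an odd integer to clear denominators.
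\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that there are $\omega\in\Rb$ and $0\neq\alpha\in W$ with $\omega^2+\omega+1=0$ and $\omega\alpha\in W$. Then $G$ does not have MJD.
\end{proposition}

\begin{proof}
There are units $v_1=1+2\alpha_1$ and $v_2=1+2\alpha_2$ in $\V(\ZZ C)$ such that $\alpha_1,\alpha_2\in\Delta$ have images $\alpha,\omega\alpha$ in $\Delta/2\Delta=\Rb$. Write $v_3=(v_1v_2)^{-1}=1+2\alpha_3$, with $\alpha_3\in\Delta$. Expanding $v_1v_2v_3=1$ gives
\[(\alpha_1+\alpha_2+\alpha_3)+2(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)+4\alpha_1\alpha_2\alpha_3=0.\]
Thus $\alpha_3$ has image $(1+\omega)\alpha=\omega^2\alpha$. The second bracket then has image $(\omega+\omega^2+1)\alpha^2=0$, so it lies in $2\Delta$. Consequently
\[\alpha_1+\alpha_2+\alpha_3=4\delta\qquad\text{for some }\delta\in\Delta.\]
With $r_i$ as in Lemma~\ref{lem:conic}, put $n_i=r_i\alpha_1\in(\zeta-1)R=\Delta$. Then
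\[n_1^2+n_2^2+n_3^2=0\qquad\text{and}\qquad n_i\equiv\alpha_i\bmod2\Delta.\]

Let $g_1,g_2$ generate $Q_8$, and let $g_3=g_1g_2$, $z=g_1^2$, $e=(1+z)/2$ and $f=(1-z)/2$. Define
\[w=1+2\delta+\sum_{i=1}^3(\alpha_i-2\delta)g_i,\qquad n=\sum_{i=1}^3n_ig_i,\qquad u=we+(1+n)f.\]
Since $1+n-w\in2\ZZ G$, we have $u=w+(1+n-w)f\in\ZZ G$.

The four linear characters of $Q_8$ identify $\QQ Ge$ with $(\QQ C)^4$. The trivial character sends $w$ to $1+2\delta+4\delta-6\delta=1$. The character with kernel $\langle g_i\rangle$ sends $w$ to
\[1+2\delta+(2\alpha_i-4\delta)+2\delta=v_i.\]
The elements $g_if$ anticommute and have square $-f$, so $(nf)^2=-(n_1^2+n_2^2+n_3^2)f=0$. Hence $u$ is a unit of the order $(\ZZ C)^4\times\ZZ Gf$, and by (F1) it is a unit of $\ZZ G$.

Now $u=(we+f)(1+nf)$. The first factor is central, hence semisimple, and the second is unipotent. So $\uu=1+nf$. Written over $\QQ C$ in the basis $Q_8$, this element has coefficient $n_1/2$ at $g_1$. As $\alpha\neq0$, we have $n_1\notin2\Delta=\Delta\cap2\ZZ C$. Thus $\uu\notin\ZZ G$.
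\end{proof}

\noindent\textbf{Theorem~\ref{theo:Hamiltonian}.} \emph{Let $p>5$ be a prime such that $4$ divides $\ord_p(2)$. Then $Q_8\times C_p$ does not have MJD.}

\begin{proof}
We find $\omega$ and $\alpha$ as in Proposition~\ref{prop:criterion}. Write $\Gamma=\langle\tau\rangle\times\Gamma_0$, where $\Gamma_0$ has odd order and $\tau$ has order $2s$, with $s$ a power of $2$. As $4\mid p-1$, we have $s\geqslant2$. Put $X=1+\tau\in\FF_2\Gamma$. Then $X^s=1+\sigma_{-1}$, and so
\begin{equation}\label{eq:theta}
X^s\theta=\frac1{1+\zeta}+\frac1{1+\zeta^{-1}}=1.
\end{equation}

Let $\varepsilon$ be a primitive idempotent of $\FF_2\Gamma_0$, and let $\FF$ be the field $\varepsilon\FF_2\Gamma_0$. Since $\Rb$ is free of rank $1$, the module $\varepsilon\Rb$ is isomorphic to $\FF[X]/(X^{2s})$. Its submodules are therefore
\[B(\varepsilon,j)=\{y\in\varepsilon\Rb\mid X^jy=0\},\qquad0\leqslant j\leqslant2s.\]
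The module $B(\varepsilon,j)$ has dimension $j$ over $\FF$, and for $j\geqslant1$ it is generated by any of its elements $y$ with $X^{j-1}y\neq0$. Let $\varepsilon_0$ be the sum of the elements of $\Gamma_0$. This primitive idempotent fixes $1\in\Rb$. Every other $\varepsilon$ annihilates $1$ and satisfies $\varepsilon=\varepsilon^2\in I^2$.

Consider $L=B(\varepsilon_0,s)$. It is the subring of $\Rb$ fixed by $\Gamma_1=\langle\sigma_{-1}\rangle\times\Gamma_0$, so it is a product of finite fields, and it has dimension $s$ over $\FF_2$. The only elements of $\Rb$ fixed by $\Gamma$ are $0$ and $1$, so $\Gamma$ permutes these fields transitively. They thus have a common degree, which divides $s$. Now $\Gamma/\Gamma_1$ acts faithfully on $L\cong\FF_2[\Gamma/\Gamma_1]$, and $\sigma_2\notin\Gamma_1$ because $4\mid\ord_p(2)$. So squaring is not the identity on $L$, and the common degree is even. Hence we can fix
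\[\omega\in L\quad\text{with}\quad\omega^2+\omega+1=0.\]

\emph{Case 1: $s\geqslant4$.} The element $y=X^2\varepsilon_0\theta$ lies in $W$ by Proposition~\ref{prop:Bass}. By \eqref{eq:theta}, $X^{s-2}y=1$ and $X^{s-1}y=0$. Hence $W$ contains $P=B(\varepsilon_0,s-1)$, a hyperplane of $L$. Then $P\cap\omega^{-1}P$ has dimension at least $s-2>0$, and any non-zero element of it serves as $\alpha$.

\emph{Case 2: $s=2$.} Here $L\cong\FF_4$ and $\tau=\sigma_i$ with $i^2\equiv-1\bmod p$. We claim that $\beta=X\theta$ does not lie in $\varepsilon_0\Rb$. Suppose it does. By \eqref{eq:theta} we have $X\beta=1$ and $X^2\beta=0$, so $\beta\in L\setminus\FF_2$ and $\beta^2+\beta=1$. Put $c=\zeta+\zeta^{-1}$. Then $\theta^2+\theta=\zeta/(1+\zeta^2)=c^{-1}$, so $c^{-1}+\tau(c)^{-1}=1$. Multiplying by $c\,\tau(c)$ gives
\[\zeta+\zeta^{-1}+\zeta^{i}+\zeta^{-i}+\zeta^{1+i}+\zeta^{1-i}+\zeta^{-1+i}+\zeta^{-1-i}=0\quad\text{in }\Rb.\]
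No exponent is divisible by $p$, so each term belongs to the basis $\zeta,\dots,\zeta^{p-1}$. The first term must therefore equal another one. This is possible only if $1\equiv-1\pm i\bmod p$. But then $-1\equiv i^2\equiv4\bmod p$, contrary to $p>5$. The claim follows.

So $X\varepsilon\theta\neq0$ for some $\varepsilon\neq\varepsilon_0$, while $X^2\varepsilon\theta=0$ by \eqref{eq:theta}. Thus $\varepsilon\theta$ generates $B(\varepsilon,2)$, and $B(\varepsilon,2)\subseteq W$ by Proposition~\ref{prop:Bass}. As $\omega$ is fixed by $\Gamma_1$, multiplication by $\omega$ commutes with $\varepsilon$ and with $X^2=1+\sigma_{-1}$. It therefore preserves $B(\varepsilon,2)$, and we can take $\alpha=\varepsilon\theta$.
\end{proof}

\begin{example}
The smallest group in (H) is $Q_8\times C_{13}$. Here $\Rb=\FF_{2^{12}}$, and one Bass unit with its conjugates is enough. The map $\lambda$ from the proof of Proposition~\ref{prop:Bass} sends $u_{3,3}(a)$ to
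\[(1+\sigma_3)\theta=\zeta^2+\zeta^{-2}+\zeta^5+\zeta^{-5}.\]
The conjugates of this element span the kernel of the trace map $\FF_{64}\to\FF_4$, which is closed under multiplication by $\omega\in\FF_4$.
\end{example}

We can now assemble the classification.

\begin{proof}[Proof of Theorem~\ref{theo:MJD}]
In case (1) every unit is semisimple. The groups in (2) and (3) have MJD by Theorem~\ref{theo:known}(2),(4) and Example~\ref{ex:21}.

Conversely, suppose that $G$ has MJD and that (1) fails, and apply Theorem~\ref{theo:known}(1). If $G\cong Q_8\times C_p$ with $\ord_p(2)$ even, then (3) holds by Theorem~\ref{theo:Hamiltonian}. Otherwise $G\cong M(p,q^k,q)$ with $q\in\{2,3\}$, and Theorem~\ref{theo:Metacyclic} gives $q^{k-1}\leqslant2$. So $G$ is $D_{2p}$, $Q_{4p}$ or $M(p,3,3)$. In the last case $p=7$ by Theorem~\ref{theo:known}(3). Hence (2) holds.
\end{proof}

\section{Remarks}\label{sec:remarks}

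\begin{remark}
Janssens and Margolis ask whether MJD implies that $\QQ G$ has at most one matrix component, and they observe that this is true of all groups known to have MJD \cite{JM25}. By Theorem~\ref{theo:MJD} and the earlier classification for orders $2^a3^b$, there are no other groups with MJD. So the answer is yes.
\end{remark}

\begin{remark}
The identity \eqref{eq:BMM} from \cite{BMM21} already handles all but the smallest values of $k$ in (M2) and (M3). For (M2) take $N=\langle h^4\rangle$. In $\ZZ[G/N]$ the unit $b(a,h)^4=1+4(1-h)a\widetilde h$ is a product of commutators, so Corollary~\ref{cor:lift} applies once $k\geqslant5$. For (M3), the choice $N=\langle h^3\rangle$ works in the same way once $k\geqslant3$. Proposition~\ref{prop:bicyclic} is what reaches the remaining groups, such as $M(5,8,2)$ and $M(7,9,3)$.
\end{remark}

\begin{remark}
The hypotheses in Section~\ref{sec:generic} are needed. Proposition~\ref{prop:bicyclic} fails for $S_3=M(3,2,2)$, since there $b(a,h)$ maps to an involution of $\GL_2(\FF_2)$, which is not in the commutator subgroup. The condition on quaternion algebras in Proposition~\ref{prop:lift} cannot be dropped either. Otherwise the projection $Q_{4p}\to D_{2p}$ would show that $Q_{4p}$ does not have MJD for $p\geqslant5$, contradicting Theorem~\ref{theo:known}(2).
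\end{remark}

\end{document}
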